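\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hardy's inequality by the maximum principle]
{Hardy's inequality for the fractional sublaplacian\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy inequality, Heisenberg group, fractional sublaplacian, maximum principle}
\subjclass[2020]{Primary: 43A80. Secondary: 26D15, 30C80}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Hardy inequality of Roncal and Thangavelu for the conformally invariant fractional powers $\cL_s$ of the sublaplacian on the Heisenberg group. The operator to be estimated is holomorphic in the order $s$. It is unitary for imaginary $s$, and its matrix coefficients grow at most polynomially in the right half-plane, so it is a contraction there. No ground state is used. The optimizers and the Cowling--Haagerup formula, on which the original proof rests, are obtained as consequences.
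\end{abstract}

\maketitle

\section{Introduction and main results}

The best constant in a Hardy inequality tells how strong an attractive potential can be before an operator stops being nonnegative; see \cite{FLS} for an application to the stability of matter. Such a constant is usually found by guessing a ground state and checking that it solves the Euler--Lagrange equation. For operators of fractional order, this check is the laborious step. For example, on $\R^n$ and for $0<s<n$, the inequality
$$
2^s\frac{\Gamma(\frac{n+s}2)}{\Gamma(\frac{n-s}2)}\int_{\R^n}\frac{|f(x)|^2}{(1+|x|^2)^s}\,dx\le\langle(-\Delta)^{s/2}f,f\rangle,
$$
which follows from the work of E. H. Lieb \cite{L}, has the ground state $(1+|x|^2)^{-(n-s)/2}$.

L. Roncal and S. Thangavelu \cite[Theorem 1.1]{RT} proved the analogue for the conformally invariant fractional powers $\cL_s$ of the sublaplacian $\cL$ on the Heisenberg group $\He^n$, $n\ge1$. We show that their theorem can be proved without knowing the ground state. The operator $\cL_s$ and its form domain $W^{s,2}(\He^n)$ are defined in Section \ref{sec:prelim}. Put
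$$
u_{s,\delta}(z,w)=\big((\delta+\tfrac14|z|^2)^2+w^2\big)^{-\frac{n+1+s}2}.
$$

\begin{thm}[Hardy inequality]\label{thm:hardy}
Let $0<s<n+1$ and $\delta>0$. Every $f\in W^{s,2}(\He^n)$ satisfies
\begin{equation}\label{eq:hardy}
(4\delta)^s\frac{\Gamma(\frac{n+1+s}2)^2}{\Gamma(\frac{n+1-s}2)^2}
\int_{\He^n}\frac{|f(z,w)|^2}{\big((\delta+\frac14|z|^2)^2+w^2\big)^s}\,dz\,dw\le\langle\cL_sf,f\rangle.
\end{equation}
If $s<\frac{n+1}2$, equality holds exactly for the multiples of $u_{-s,\delta}$. In particular, the constant is then optimal.
\end{thm}

In \cite{RT} the inequality is stated for $s<\frac{n+1}2$, the range in which $u_{-s,\delta}\in L^2$. The shorter of the two proofs given there has three ingredients: the fundamental solution of $\cL_s$, the Schur test, and the formula
\begin{equation}\label{eq:CH}
\cL_su_{-s,\delta}=(4\delta)^s\frac{\Gamma(\frac{n+1+s}2)^2}{\Gamma(\frac{n+1-s}2)^2}\,u_{s,\delta},
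\end{equation}
which goes back to M. Cowling and U. Haagerup \cite{CH}. To get \eqref{eq:CH}, one expresses the group Fourier transforms of $u_{\pm s,\delta}$ through confluent hypergeometric functions and compares them by Kummer's transformation.

We keep only the first ingredient, which we prove in Section \ref{sec:fundamental}. Throughout the paper $\delta>0$ is fixed, and for complex $s$ we write
$$
a=\frac{n+1-s}2,\qquad b=\frac{n+1+s}2,\qquad c_s=4^s\frac{\Gamma(b)^2}{\Gamma(a)^2}.
$$
We also set
$$
N(z,w)=\tfrac14|z|^2+iw,\qquad \omega=\delta^{-1/2}|\delta+N|,
$$
so that the left side of \eqref{eq:hardy} is $c_s\|\omega^{-s}f\|^2$. By duality, \eqref{eq:hardy} says that $c_s\,\omega^{-s}\cL_s^{-1}\omega^{-s}$ is a contraction on $L^2(\He^n)$. We shall see that this is the integral operator $T_s$ with kernel
\begin{equation}\label{eq:T}
\frac{\gamma(s)}{|N(y^{-1}x)|^{n+1}}\bigg(\frac{|N(y^{-1}x)|}{\omega(x)\omega(y)}\bigg)^{s},
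\qquad \gamma(s)=\frac{2^s\,\Gamma(b)^2}{(2\pi)^{n+1}\Gamma(s)}.
\end{equation}
This kernel makes sense whenever $\Re s>0$.

\begin{thm}\label{thm:contraction}
For $\Re s>0$, the operator $T_s$ extends from bounded functions of compact support to a contraction on $L^2(\He^n)$. The function $s\mapsto\langle T_sf,g\rangle$ is holomorphic for all $f,g\in L^2(\He^n)$.
\end{thm}

The reason is simple. For imaginary $s$, the numbers $c_s$ and $\omega^{-s}$ and the multiplier of $\cL_s$ all have modulus one. In the right half-plane, the quotient raised to the power $s$ in \eqref{eq:T} is at most one, and $\gamma(s)$ grows polynomially. The maximum principle turns these crude bounds into the sharp one. It also settles the cases of equality, because $T_{n+1}$ is a projection of rank one.

We now describe related work. For $0<s<1$, Roncal and Thangavelu gave a further proof through an extension problem \cite{RT2}, again using \eqref{eq:CH}. In the same range, N. Garofalo and G. Tralli \cite{GT1,GT2} derived the fundamental solution and \eqref{eq:CH} from the heat equation. One can also pass to the CR sphere, which requires the conformal covariance of $\cL_s$ and the spectrum of the intertwining operators \cite[(0.5)]{BFM}. That route gives all of Theorem \ref{thm:hardy}, so only the proof here is claimed as new. Finally, H\"older's inequality yields a Hardy inequality with this weight from the deeper Sobolev inequality of R. L. Frank and Lieb \cite{FL}.

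Our tools are classical. Applying the maximum principle to an analytic family of operators is the idea of Stein's interpolation theorem \cite{S}. Unitarity of normalized intertwining operators on the imaginary axis is basic in \cite{KS,C}, and $T_s$ behaves like a scattering matrix in the theory of Lax and Phillips \cite{LP}. P. Ciatti, Cowling and F. Ricci \cite{CCR} study an analytic family of Hardy operators on stratified groups, which they bound by the Schur test, without sharp constants. We know of no earlier proof of \eqref{eq:hardy} by the maximum principle in $s$.

\begin{rem}
The paper \cite{RT} also contains ground state representations for $0<s<1$, and a separate inequality with a homogeneous weight for the operator $\cL_{1-s}^{-1}\cL$. We do not treat these.
\end{rem}

Section \ref{sec:prelim} contains the definitions and an elementary inequality for $\omega$. The kernel of $\cL_s^{-1}$ is computed in Section \ref{sec:fundamental}, and both theorems are proved in Section \ref{sec:hardy}.

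\section{Preliminaries on the Heisenberg group}\label{sec:prelim}

\subsection{The group law and the weight}

We use the conventions of \cite{RT}. Thus $\He^n=\C^n\times\R$ carries Lebesgue measure, the product
$$
(z,w)(z',w')=\big(z+z',\,w+w'+\tfrac12\Im(z\cdot\bar z')\big)
$$
and the convolution $f*\kappa(x)=\int f(y)\kappa(y^{-1}x)\,dy$. All norms are $L^2$ norms, and $\cB$ denotes the bounded measurable functions of compact support. The dilation $(z,w)\mapsto(tz,t^2w)$ multiplies $N$ by $t^2$ and volume by $t^{2n+2}$. Hence $|N|^{-\alpha}$ is locally integrable for $\alpha<n+1$, and $\omega^{-\alpha}$ is integrable for $\alpha>n+1$.

The next lemma is all that the proof of \eqref{eq:hardy} needs to know about the weight. In geometric terms, it bounds the chordal distance on the CR sphere by the diameter; compare \cite[(1.1)]{BFM}.

\begin{lem}\label{lem:weight}
For all $x,y\in\He^n$ we have $\omega(x)\ge\sqrt\delta$ and $|N(y^{-1}x)|\le\omega(x)\omega(y)$.
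\end{lem}

\begin{proof}
The first claim holds because $\Re N\ge0$. For $x=(z,w)$ and $y=(z',w')$, the group law gives $N(y^{-1}x)=N(x)+\overline{N(y)}-\frac12\bar z\cdot z'$. Therefore
$$
2\delta N(y^{-1}x)=(\delta+N(x))\overline{(\delta+N(y))}-\xi(x)\cdot\overline{\xi(y)},
$$
where $\xi=(\delta-N,\sqrt\delta\,\bar z)\in\C^{n+1}$. Since $|\xi|=|\delta+N|$, both terms on the right have modulus at most $\delta\,\omega(x)\omega(y)$.
\end{proof}

\subsection{Fractional powers of the sublaplacian}

For $\la\ne0$, put $f^\la(z)=\int_\R f(z,w)e^{i\la w}\,dw$ and
$$
\phi*_\la\psi(z)=\int_{\C^n}\phi(z-z')\psi(z')e^{\frac{i\la}2\Im(z\cdot\bar z')}\,dz'.
$$
Let $\varphi_k^\la(z)=L_k^{n-1}(\frac12|\la||z|^2)e^{-|\la||z|^2/4}$, where the $L_k^{n-1}$ are the Laguerre polynomials. We use two textbook facts \cite{T}. First, the operators
$$
\Pi_k^\la\phi=(2\pi)^{-n}|\la|^n\,\phi*_\la\varphi_k^\la,\qquad k\ge0,
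$$
are mutually orthogonal projections on $L^2(\C^n)$ whose sum is the identity. The sublaplacian acts on $\Pi_k^\la f^\la$ as multiplication by $(2k+n)|\la|$. Second, for $0\le t<1$ and uniformly in $z$,
\begin{equation}\label{eq:gen}
\sum_{k\ge0}t^k\varphi_k^\la(z)=(1-t)^{-n}\exp\Big(-\frac{1+t}{1-t}\,\frac{|\la||z|^2}4\Big).
\end{equation}

For $|\Re s|<n+1$, the operator $\cL_s$ is defined by the multiplier
$$
m_s(k,\la)=(2|\la|)^s\frac{\Gamma(k+b)}{\Gamma(k+a)}.
$$
Whenever the right side converges absolutely, we write
\begin{equation}\label{eq:def}
\langle\cL_sf,g\rangle=\frac1{2\pi}\int_\R\sum_{k\ge0}m_s(k,\la)\,\langle\Pi_k^\la f^\la,g^\la\rangle\,d\la.
\end{equation}
Note that $m_{-s}=1/m_s$. For $0<s<n+1$, the operator $\cL_s$ is positive and self-adjoint, and $m_s$ is comparable to $((2k+n)|\la|)^s$ by Stirling's formula. So the domain $W^{s,2}(\He^n)$ of $\cL^{s/2}$ is also the domain of $\cL_s^{1/2}$.

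\section{A fundamental solution for $\cL_s$}\label{sec:fundamental}

The following formula is due to G. B. Folland \cite{F} for $s=1$ and to Cowling \cite{C} in general. Its proof, by superposing Gaussians, is adapted from \cite[Section 3]{CH} and \cite[Proposition 3.2]{RT}. We need only their limiting case $\delta=0$, where the answer is a beta integral.

\begin{prop}\label{prop:kernel}
Let $0<\Re s<n+1$ and $f,g\in\cB$. Then $\langle\cL_{-s}f,g\rangle$ converges absolutely, and
$$
\langle\cL_{-s}f,g\rangle=\frac{\Gamma(a)^2}{(2\pi)^{n+1}2^s\,\Gamma(s)}\,\big\langle f*|N|^{-2a},g\big\rangle.
$$
\end{prop}

\begin{proof}
For distinct $p,q>0$, put $\la=p-q$ and $r=\min(p,q)$. By \eqref{eq:gen} with $t=r/(r+|\la|)$,
$$
e^{-pN-q\overline N}=e^{-i\la w}e^{-(2r+|\la|)|z|^2/4}
=e^{-i\la w}|\la|^n\sum_k\frac{r^k}{(r+|\la|)^{k+n}}\,\varphi_k^\la(z).
$$
The convolution of $f$ with $e^{-i\la w}\phi(z)$ is $e^{-i\la w}(f^\la*_\la\phi)(z)$. So, with $\mu_k(\la)=\langle\Pi_k^\la f^\la,g^\la\rangle$,
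$$
\big\langle f*e^{-pN-q\overline N},g\big\rangle=(2\pi)^n\sum_k\frac{r^k}{(r+|\la|)^{k+n}}\,\mu_k(\la).
$$
Multiply by $(pq)^{a-1}e^{-\eps(p+q)}$, where $\eps>0$, and integrate with respect to $dp\,dq=dr\,d\la$. This gives
\begin{equation}\label{eq:eps}
\Gamma(a)^2\big\langle f*|\eps+N|^{-2a},g\big\rangle
=(2\pi)^n\int_\R\sum_k\mu_k(\la)\int_0^\infty\frac{e^{-\eps(2r+|\la|)}\,r^{k+a-1}}{(r+|\la|)^{k+b}}\,dr\,d\la.
\end{equation}
At $\eps=0$ the inner integral is $|\la|^{-s}B(k+a,s)=2^s\Gamma(s)\,m_{-s}(k,\la)$, which yields the stated formula.

It remains to justify the interchange in \eqref{eq:eps} and the limit $\eps\to0$. On the left, dominated convergence applies because $|N|^{-2\Re a}$ is locally integrable. On the right, all terms are nonnegative when $s$ is real and $f=g$. In that case Tonelli's theorem and monotone convergence apply, and they show that the right side is finite at $\eps=0$. Since $2|\mu_k(\la)|\le\|\Pi_k^\la f^\la\|^2+\|\Pi_k^\la g^\la\|^2$, that case provides an integrable majorant for the general one.
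\end{proof}

Comparing with \eqref{eq:T}, we obtain
\begin{equation}\label{eq:TL}
\langle T_sf,g\rangle=c_s\big\langle\cL_{-s}(\omega^{-s}f),\,\omega^{-\bar s}g\big\rangle,
\qquad 0<\Re s<n+1,\quad f,g\in\cB.
\end{equation}

\section{The maximum principle and Hardy's inequality}\label{sec:hardy}

\subsection{Proof of Theorem \ref{thm:contraction}}

Fix $f,g\in\cB$ of norm one, and put $F(s)=\langle T_sf,g\rangle$ and $\sigma=\Re s$. Constants $C$ below do not depend on $s$. By \eqref{eq:T} and dominated convergence, $F$ is holomorphic for $\sigma>0$.

Suppose first that $\sigma\ge\frac12$. Since $2b=s+n+1$ and $\Re b\ge1$, the beta integral gives
$$
|\gamma(s)|=\frac{|s(s+1)\cdots(s+n)|}{(2\pi)^{n+1}2^{n-1}}\,\bigg|\int_0^1\big(4t(1-t)\big)^{b-1}dt\bigg|\le(|s|+n)^{n+1}.
$$
By Lemma \ref{lem:weight}, the kernel \eqref{eq:T} has modulus at most $|\gamma(s)|\,\delta^{-1/2}|N(y^{-1}x)|^{-n-1/2}$. This function is locally integrable, so
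\begin{equation}\label{eq:growth}
|F(s)|\le C(1+|s|)^{n+1}.
\end{equation}

Suppose now that $0<\sigma\le\frac12$. Since $|j+a|\le|j+b|$ for $j\ge0$,
$$
|c_s\,m_{-s}(k,\la)|=\Big(\frac2{|\la|}\Big)^{\sigma}\bigg|\frac{\Gamma(b)}{\Gamma(a)}\prod_{j=0}^{k-1}\frac{j+a}{j+b}\bigg|
\le\Big(\frac2{|\la|}\Big)^{\sigma}\bigg|\frac{\Gamma(b)}{\Gamma(a)}\bigg|.
$$
Let $M(\la)=\frac1{2\pi}\|(\omega^{-s}f)^\la\|\,\|(\omega^{-\bar s}g)^\la\|$. Then $M\le C$ because $f,g\in\cB$, and $\int M\le\delta^{-\sigma}$ by Plancherel's theorem. Also $\int_{-1}^1(|\la|^{-\sigma}-1)\,d\la\le4\sigma$. Hence \eqref{eq:TL} and \eqref{eq:def} give
$$
|F(s)|\le2^\sigma\bigg|\frac{\Gamma(b)}{\Gamma(a)}\bigg|\int_\R|\la|^{-\sigma}M(\la)\,d\la
\le2^\sigma\bigg|\frac{\Gamma(b)}{\Gamma(a)}\bigg|\,(\delta^{-\sigma}+C\sigma).
$$
The ratio $\Gamma(b)/\Gamma(a)$ is $O(1+|s|)$ in this strip by Stirling's formula. It has modulus one on the imaginary axis, where $b=\bar a$. Thus \eqref{eq:growth} holds for all $\sigma>0$, and $\limsup|F|\le1$ at every point of the imaginary axis.

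For $\eps>0$, the function $F(s)/(1+\eps s)^{n+2}$ obeys the same boundary estimate and tends to zero at infinity. By the maximum principle its modulus is at most one. Letting $\eps\to0$ gives $|F|\le1$. As $\cB$ is dense in $L^2$, the operator $T_s$ extends to a contraction. For general $f,g\in L^2$, the function $\langle T_sf,g\rangle$ is a uniform limit of holomorphic functions. \qed

\subsection{Proof of the inequality in Theorem \ref{thm:hardy}}

Let $0<s<n+1$. By \eqref{eq:TL} and Theorem \ref{thm:contraction},
\begin{equation}\label{eq:dual}
c_s\|\cL_s^{-1/2}(\omega^{-s}h)\|^2=\langle T_sh,h\rangle\le\|h\|^2
\end{equation}
for $h\in\cB$. Since $\omega^{-s}$ is bounded and $\cL_s^{-1/2}$ is closed, $\omega^{-s}h$ lies in the domain of $\cL_s^{-1/2}$ for every $h\in L^2$, and \eqref{eq:dual} remains true. Given $f\in W^{s,2}(\He^n)$, take $h=\omega^{-s}f$. The Cauchy--Schwarz inequality gives
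\begin{equation}\label{eq:chain}
c_s\|h\|^4=c_s\langle f,\omega^{-s}h\rangle^2\le\langle\cL_sf,f\rangle\,\langle T_sh,h\rangle\le\langle\cL_sf,f\rangle\,\|h\|^2.
\end{equation}
This proves \eqref{eq:hardy}. \qed

\subsection{The cases of equality}

Let $h_0=\omega^{-n-1}$. Integrating in $w$, and then in $\rho=|z|^2/4$, we find
$$
\|h_0\|^2=\frac{\pi\,(2n)!}{4^n(n!)^2}\cdot\frac{(4\pi)^n}{(n-1)!}\int_0^\infty\frac{\delta^{n+1}\rho^{n-1}}{(\delta+\rho)^{2n+1}}\,d\rho=\frac{\pi^{n+1}}{n!}=\frac1{\gamma(n+1)}.
$$
So $T_{n+1}$, whose kernel is $\gamma(n+1)h_0(x)h_0(y)$, is the orthogonal projection onto $\C h_0$. For $h\in L^2$, the holomorphic function $\langle T_sh,h\rangle$ is bounded by $\|h\|^2$. If it takes the value $\|h\|^2$ at one point, it does so at every point. Comparing with $s=n+1$, we conclude that for each $s$ with $\Re s>0$,
\begin{equation}\label{eq:equality}
\langle T_sh,h\rangle=\|h\|^2\quad\text{if and only if}\quad h\in\C h_0.
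\end{equation}

Now let $0<s<\frac{n+1}2$. The function $u=\omega^sh_0$ is a positive multiple of $u_{-s,\delta}$ and lies in $L^2$. By \eqref{eq:chain} and \eqref{eq:equality}, only multiples of $u$ can give equality in \eqref{eq:hardy}.

To see that they do, put $v=\omega^{-s}h_0=\omega^{-2s}u$. By \eqref{eq:dual} with $2s$ in place of $s$, the function $v$ lies in the domain of $\cL_{2s}^{-1/2}$. This is the domain of $\cL_s^{-1}$, since $m_{2s}$ and $m_s^2$ are comparable. Hence $f=c_s\cL_s^{-1}v$ belongs to $W^{s,2}(\He^n)$. By \eqref{eq:dual} and \eqref{eq:equality},
$$
\langle\omega^{-s}f,h_0\rangle=\langle f,v\rangle=\langle T_sh_0,h_0\rangle=\|h_0\|^2,
\qquad\langle\cL_sf,f\rangle=c_s\|h_0\|^2.
$$
The second identity and \eqref{eq:hardy} give $\|\omega^{-s}f\|\le\|h_0\|$, and then the first forces $\omega^{-s}f=h_0$. So $f=u$, and both sides of \eqref{eq:hardy} equal $c_s\|h_0\|^2$ for this function. Theorem \ref{thm:hardy} is proved. \qed

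\begin{rem}
The last step shows that $\cL_su=c_sv$, which is the Cowling--Haagerup formula \eqref{eq:CH}.
\end{rem}

\end{document}
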